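\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Product congruences for partitions]{Product congruences for partitions and overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1954 Atkin and Swinnerton-Dyer showed that for $\ell=5$, $7$ and $11$ the generating function of $p(\ell n+d)$ is congruent modulo $\ell$ to a single infinite product, whatever the value of $d$. We prove that no larger prime has this property. In fact, for $\ell\geq 13$ it fails for every $d$ with $24d\not\equiv 1 \pmod{\ell}$, even if products of arbitrary modulus are allowed. We also solve the corresponding problem for overpartitions, where the primes $\ell\geq5$ that occur are $5$ and $7$, and we bound the primes that can occur for partitions in an even number of colors.
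\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. For a prime $\ell\geq 5$ and $0\leq d<\ell$, put
$$
\Phi_\ell(d):=\sum_{n\geq 0}p(\ell n+d)q^n .
$$
Ramanujan's congruences say that $\Phi_5(4)$, $\Phi_7(5)$ and $\Phi_{11}(6)$ vanish modulo $5$, $7$ and $11$, respectively. On the way to Dyson's conjectures, Atkin and Swinnerton-Dyer \cite[Theorems 1--3]{asd} discovered that for these three primes each of the other series $\Phi_\ell(d)$ is congruent to one infinite product. Two of their formulas are
\begin{equation}\label{ex1}
\sum_{n\geq 0}p(5n+2)q^n\equiv\frac{2(q^5;q^5)_\infty}{(q^2,q^3;q^5)_\infty}\pmod 5
\end{equation}
and
\begin{equation}\label{ex2}
\sum_{n\geq 0}p(11n)q^n\equiv\frac{(q^{11};q^{11})_\infty}{(q,q^{10};q^{11})_\infty}\pmod{11}.
\end{equation}
As usual,
$$
(a_1,\dots,a_j;q)_\infty=\prod_{n\geq 0}(1-a_1q^n)\cdots(1-a_jq^n),
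$$
and we abbreviate $J_b=(q^b;q^b)_\infty$ and $J_{a,b}=(q^a,q^{b-a},q^b;q^b)_\infty$.

It is known that Ramanujan's congruences do not extend to other primes. Kiming and Olsson \cite{ko} showed that $\Phi_\ell(d)\equiv0\pmod\ell$ requires $24d\equiv1\pmod\ell$, and Ahlgren and Boylan \cite{ab} showed that it requires $\ell\leq11$. Much less is known about the congruences of Atkin and Swinnerton-Dyer. Garvan \cite{garvan} refined them to identities for the crank, and Hirschhorn \cite{hir} derived those for $\ell=11$ from Winquist's identity. Dissections for particular larger primes have been worked out by O'Brien \cite{obrien}, by Bilgici and Ekin \cite{be}, and recently, for nine-colored partitions, by Bilgici \cite{bil}. These involve sums of products. To our knowledge it has not been decided whether some prime $\ell>11$ again gives single products. In this paper we show that none does.

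By a \emph{single product} we mean a series
\begin{equation}\label{single}
c\,q^a\prod_{n\geq1}(1-q^n)^{e(n)},
\end{equation}
where $c$ is a constant, possibly zero, $a$ is an integer, and $e(1),e(2),\dots$ is a periodic sequence of integers. The period need not be related to $\ell$, and no symmetry is required of $e$, so that \eqref{single} need not be modular. In a congruence, $c$ is understood to be an integer.

We also consider the number $\overline{p}(n)$ of overpartitions of $n$ \cite{cl} and the number $p_k(n)$ of partitions of $n$ in $k$ colors. Their generating functions are $J_2/J_1^2$ and $1/J_1^k$. With
$$
\overline{\Phi}_\ell(d):=\sum_{n\geq0}\overline{p}(\ell n+d)q^n,
$$
our results are as follows.

\begin{thm}\label{main}
Let $\ell\geq5$ be prime and let $24d\not\equiv1\pmod\ell$. Then $\Phi_\ell(d)$ is congruent modulo $\ell$ to a single product if and only if $\ell=5$, $7$ or $11$.
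\end{thm}

\begin{thm}\label{over}
Let $\ell\geq5$ be prime and let $0<d<\ell$. Then $\overline{\Phi}_\ell(d)$ is congruent modulo $\ell$ to a single product if and only if $\ell=5$ or $7$. Modulo $5$ the products are
\begin{equation}\label{over5}
\begin{aligned}
\overline{\Phi}_5(1)&\equiv\frac{2J_{10}J_{1,5}J_{4,10}}{J_1J_{2,10}},&\qquad
\overline{\Phi}_5(2)&\equiv\frac{4J_{10}J_{2,5}}{J_1},\\
\overline{\Phi}_5(3)&\equiv\frac{3J_{10}J_{1,5}}{J_1},&
\overline{\Phi}_5(4)&\equiv\frac{4J_{10}J_{2,5}J_{2,10}}{J_1J_{4,10}}.
\end{aligned}
\end{equation}
Modulo $7$, with $W_a=J_{a,7}J_{7-2a,14}/J_{14}$, they are
\begin{equation}\label{over7}
\begin{aligned}
\overline{\Phi}_7(1)&\equiv\frac{2W_2J_{6,14}}{J_1},&\quad
\overline{\Phi}_7(2)&\equiv\frac{4W_1J_{4,14}}{J_1},&\quad
\overline{\Phi}_7(3)&\equiv\frac{W_2J_{4,14}}{J_1},\\
\overline{\Phi}_7(4)&\equiv\frac{qW_3J_{2,14}}{J_1},&
\overline{\Phi}_7(5)&\equiv\frac{3W_3J_{6,14}}{J_1},&
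\overline{\Phi}_7(6)&\equiv\frac{5W_1J_{2,14}}{J_1}.
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}\label{color}
Let $k\geq2$ be even, let $\ell>2k+7$ be prime, and let $0\leq d<\ell$ with $24d\not\equiv k\pmod\ell$. Then $\sum_{n\geq0}p_k(\ell n+d)q^n$ is not congruent modulo $\ell$ to a single product.
\end{thm}

The proofs treat the components of an $\ell$-dissection, reduced modulo $\ell$ and suitably normalized, as rational functions on an algebraic curve, the Igusa curve. A component which is a single product can have zeros and poles only at the cusps and the supersingular points. Jacobi's formula for $J_1^3$ supplies such functions for every $\ell$. Multiplying together powers of these and of their conjugates, we obtain a function with no zeros or poles at all, which must be constant. Its expansion at the supersingular points then yields a congruence between forms of small weight, and this can be tested on a few coefficients.

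We make three remarks. First, the hypothesis on $d$ in Theorem \ref{main} cannot be dropped, because of the classical congruence $\Phi_{13}(6)\equiv11J_1^{11}\pmod{13}$ (see \cite{ono}). We have not determined the primes for which the one excluded residue class gives a single product, either for partitions or for overpartitions. Second, our use of the operator $q\,d/dq$ follows \cite{ko} and \cite{ab}. The congruence \eqref{abcong} which ends the proof of Theorem \ref{main} is the one that Ahlgren and Boylan derive from a Ramanujan congruence. What is new is that it follows from a product formula in any one of the other classes. Third, \eqref{over5} and \eqref{over7} are quick consequences of classical identities, and the substance of Theorem \ref{over} is that the list stops there.

Theorem \ref{main} also limits the exact dissections of partition statistics. When the crank generating function is evaluated at a primitive $\ell$th root of unity, with $\ell=5$, $7$ or $11$, every component of its $\ell$-dissection is a single product \cite{garvan}. For larger primes this cannot happen for the crank, the rank, or any other statistic.

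\begin{cor}\label{stat}
Let $\ell\geq13$ be prime and let $\zeta$ be a primitive $\ell$th root of unity. Suppose that $a_n(z)\in\Z[z,z^{-1}]$ satisfies $a_n(1)=p(n)$ for all $n$. If $24d\not\equiv1\pmod\ell$, then
$$
\sum_{n\geq0}a_{\ell n+d}(\zeta)q^n
$$
is not a single product. The same is true when $a_n(1)=\overline{p}(n)$, $\ell\geq11$ and $0<d<\ell$.
\end{cor}

Section 2 describes the curve and the effect of repeated differentiation at its supersingular points. Section 3 contains two lemmas on single products. Theorems \ref{main}--\ref{color} are proved in Section 4, and Corollary \ref{stat} in Section 5.

\section{Preliminaries}

Fix a prime $\ell\geq5$ and an algebraic closure $\F$ of $\F_\ell$, and put
$$
h=\frac{\ell-1}{2},\qquad m=\frac{\ell+1}{2},\qquad \Theta=q\frac{d}{dq}.
$$
Unless we say otherwise, series have coefficients in $\F$. Exponents in $\frac1{24}\Z$ are reduced modulo $\ell$ in the obvious way. Write $\eta(\tau)=q^{1/24}J_1$, let $P$, $Q$, $R$ be the Eisenstein series $E_2$, $E_4$, $E_6$, and let $\Delta=(Q^3-R^2)/1728$ and $j=Q^3/\Delta$.

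We work at level $N=1$ for partitions and at level $N=2$ for overpartitions. For $N=2$ we need the forms
$$
\begin{aligned}
X&=2P(q^2)-P(q)=1+24(q+q^2+4q^3+q^4+\cdots),\\
Y&=\eta(2\tau)^{16}/\eta(\tau)^8=q+8q^2+28q^3+64q^4+\cdots
\end{aligned}
$$
of weights $2$ and $4$ on $\Gamma_0(2)$. The spaces of forms of weights $4$ and $6$ on this group have dimension two, and one finds
\begin{equation}\label{QR}
Q=X^2+192Y,\qquad R=X^3-576XY,\qquad \Delta=Y(X^2-64Y)^2
\end{equation}
and
\begin{equation}\label{thetaX}
12\Theta X=2PX-2X^2+384Y,\qquad 12\Theta Y=4PY+8XY.
\end{equation}
For $N=1$ we make the convention that $X=0$.

Let $S$ be the polynomial ring $\F[Q,R]$ if $N=1$ and $\F[X,Y]$ if $N=2$, and let $S_k$ be its part of weight $k$. Let $M$ be the image of $S$ in $\F[[q]]$. We use one letter for an element of $S$ and its image, but statements about divisibility of forms refer to $S$. Let $A\in S_{2h}$ and $B\in S_{2m}$ be the reductions of $E_{\ell-1}$ and $E_{\ell+1}$. We use the following facts.

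\begin{enumerate}
\item[(a)] In $M$ we have $A=1$ and $B=P$.
\item[(b)] In $S$, the polynomial $A$ is squarefree and is coprime to $B$ and $\Delta$.
\item[(c)] The kernel of $S\to M$ is generated by $A-1$.
\item[(d)] $A$ is the Hasse invariant, so its zeros correspond to the supersingular values of $j$.
\end{enumerate}

For $N=1$ see \cite[\S3]{sd} and \cite[\S1]{serre}. For $N=2$ only (b) and (c) need comment. The map $(X,Y)\mapsto(Q,R)$ in \eqref{QR} is finite, and its Jacobian $-1728(X^2-64Y)$ divides $\Delta$. This gives (b). For (c), let $G$ be the group of squares in $\F_\ell^\times$, that is, the group of $h$th roots of unity in $\F$. For $t\in G$ let $[t]$ be the automorphism of $S$ which multiplies $S_{2w}$ by $t^w$. The plane curve
$$
C:\ A=1
$$
is smooth by Euler's identity. It maps to the projective line $\operatorname{Proj}S$, and the fibers are $G$-orbits. Hence $G$ permutes the irreducible factors of $A-1$ transitively, so their parts of top weight are proportional. The product of these parts is $A$, and (b) shows that there is only one factor. Since $M\neq\F$, (c) follows.

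Thus $M$ is the coordinate ring of $C$. Let $K$ be its field of fractions, on which $G$ acts, and let $\overline{C}$ be the smooth projective model of $C$. We call the points of $\overline{C}\setminus C$ \emph{supersingular}, the points of $C$ with $\Delta=0$ \emph{cusps}, and the remaining points \emph{ordinary}. For $N=1$ the cusps are $(Q,R)=(t^2,t^3)$ with $t\in G$. For $N=2$ they are $(X,Y)=(t,0)$ and $(-t/2,t^2/256)$ with $t\in G$. In both cases the cusps form $N$ free $G$-orbits.

Next we compute orders at the supersingular points. Let $K_0\subset K$ be the field of quotients of forms of equal weight. Its places are given by $\ord_H$, where $H$ runs over the irreducible homogeneous elements of $S$. For $g\in S_{2w}$, the field $K_0$ contains
$$
g^h=g^h/A^w\qquad\text{and}\qquad g/P^w=gA^w/B^w .
$$
In particular $K$ is spanned over $K_0$ by $1,P,\dots,P^{h-1}$. Let $v$ be the valuation at a point of $\overline{C}$, scaled so that it restricts to $h\ord_H$ on $K_0$. Then $v(g)=h\ord_Hg-w\ord_HA$. So the point is supersingular exactly when $H\mid A$, and in that case (b) gives
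\begin{equation}\label{val}
v(g)=h\ord_Hg-w\quad(g\in S_{2w}),\qquad v(P)=-m.
\end{equation}
Every factor $H$ of $A$ arises in this way. The numbers $v(P^i)$, $0\leq i<h$, are distinct modulo $h$. Therefore $v(\sum_i b_iP^i)=\min_i v(b_iP^i)$ for $b_i\in K_0$, and since $[t]P=tP$ we obtain
\begin{equation}\label{fixed}
v([t]x)=v(x)\qquad(x\in K,\ t\in G)
\end{equation}
at every supersingular point. At such a point, $O(a)$ will denote an element of $K$ of valuation at least $a$.

Finally we turn to derivatives. By Ramanujan's differential equations and \eqref{thetaX},
\begin{equation}\label{ram}
12\Theta P=P^2-Q,\qquad 12\Theta g=kPg+\partial g\quad(g\in S_k),
\end{equation}
where $\partial g\in S_{k+2}$. If $F=\eta(\tau)^a\eta(2\tau)^b$, with $b=0$ when $N=1$, then
\begin{equation}\label{logder}
12\Theta F=(\kappa P+\beta X)F,\qquad \kappa=\frac{a+b}{2},\quad\beta=\frac b2 .
\end{equation}
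We write $\lambda^{\overline{i}}=\lambda(\lambda+1)\cdots(\lambda+i-1)$.

\begin{lem}\label{iterate}
Let $F$ be as in \eqref{logder} and let $g\in S_{2w}$. Put $\lambda=\kappa+2w\in\F_\ell$, define $0\leq\mu<\ell$ by $\lambda+\mu=0$, and set $D_i=\Theta^i(gF)/F$.
\begin{enumerate}
\item[(i)] We have $D_i\in M$ and $[t]D_i=t^{w+i}D_i$. Moreover, $D_{\mu+1}$ is the image of an element of $S_{2w+2\mu+2}$.
\item[(ii)] At every supersingular point,
$$
D_i=12^{-i}\lambda^{\overline{i}}P^ig+O(h-im-w).
$$
\item[(iii)] Suppose that $\mu\geq1$. At a supersingular point with $H\nmid g$ we have $v(D_i)=-im-w$ for $0\leq i\leq\mu$, and
$$
\frac{D_{\mu-1}}{D_\mu}=-\frac{12}{P}+\frac{12(\partial g+\beta Xg)}{\lambda gP^2}+O(2m).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Define $g_n\in S_{2w+2n}$ by $g_{-1}=0$, $g_0=g$ and
$$
g_{n+1}=\partial g_n+\beta Xg_n-n(\lambda+n-1)Qg_{n-1}.
$$
We have the standard formula (compare \cite[\S5.2]{zagier})
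\begin{equation}\label{expand}
12^iD_i=\sum_{n=0}^ic(i,n)P^{i-n}g_n,\qquad c(i,n)=\binom in(\lambda+n)^{\overline{i-n}}.
\end{equation}
It follows by induction from \eqref{ram}, \eqref{logder} and the relations
$$
\begin{aligned}
c(i+1,n)&=(\lambda+i+n)c(i,n)+c(i,n-1),\\
(i-n)c(i,n)&=(n+1)(\lambda+n)c(i,n+1).
\end{aligned}
$$
For $n\leq\mu$ the number $c(\mu+1,n)$ contains the factor $\lambda+\mu=0$. This proves (i). By \eqref{val}, the $n$th term of \eqref{expand} is $O(nh-im-w)$, which proves (ii). In (iii) we have $\lambda\neq0$ and $\lambda^{\overline{i}}\neq0$ for $i\leq\mu$, so that
$$
D_i=12^{-i}\lambda^{\overline{i}}P^ig\Bigl(1+\frac{ig_1}{\lambda gP}+O(2h)\Bigr),
$$
where $g_1/(gP)=O(h)$. Divide the case $i=\mu-1$ by the case $i=\mu$, and use $\lambda+\mu-1=-1$ and $m+2h\geq2m$.
\end{proof}

\section{Two lemmas}

The first lemma locates the zeros of a single product. Since \eqref{single} is not assumed to be modular, we argue from a functional equation which every such product satisfies.

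\begin{lem}\label{nozero}
If $x\in M$ is a nonzero single product, then $x$ does not vanish at any ordinary point.
\end{lem}

\begin{proof}
Let $\sigma$ be the polynomial whose roots are the supersingular $j$-invariants, and let $\mathcal{O}=\F[j,1/\sigma(j)]$. By (d), the ordinary points are those where $j$ is finite and $\sigma(j)\neq0$. Hence $M[1/\Delta]$ is the integral closure of $\mathcal{O}$ in $K$.

Write $x$ as in \eqref{single}, and choose an odd prime $u\neq\ell$ which is congruent to $1$ modulo the period of $e$. Let $\mathcal{R}$ be the integral closure of $\mathcal{O}$ in the field $\bigcup_k\F((q^{1/u^k}))$. This field has the automorphisms
$$
V:\ q^\alpha\mapsto q^{u\alpha},\qquad T:\ q^{1/u^k}\mapsto\zeta_kq^{1/u^k},
$$
where the $\zeta_k\in\F$ are compatible primitive $u^k$th roots of unity. Let $\Gamma$ be the group they generate, and let $\Psi_n$ be the classical modular polynomial of level $n$. By the usual factorization of $\Psi_n$, every root of $\Psi_{u^k}(j,\cdot)$ has the form $\gamma j$ with $\gamma\in\Gamma$.

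The series $V^{\pm1}j$ are roots of $\Psi_u(j,\cdot)$, so they lie in $\mathcal{R}$. Modulo any maximal ideal of $\mathcal{R}$ they become $j$-invariants of curves isogenous to an ordinary curve. Hence $\sigma(V^{\pm1}j)$ are units of $\mathcal{R}$. As $Tj=j$, it follows that $\Gamma$ preserves $\mathcal{R}$.

We claim that
\begin{equation}\label{hecke}
Vx\cdot\prod_{b=0}^{u-1}T^bV^{-1}x=x^{u+1}.
\end{equation}
Indeed, $\prod_b(1-\zeta_1^{bn}q^{n/u})$ equals $1-q^n$ if $u\nmid n$ and $(1-q^{n/u})^u$ if $u\mid n$. So the exponent of $1-q^n$ on the left is $e(n)+ue(un)$ if $u\nmid n$ and $e(n/u)+ue(un)$ if $u\mid n$. Both equal $(u+1)e(n)$. The leading terms also agree, because $u$ is odd.

By \eqref{hecke}, $Vx$ and $V^{-1}x$ divide $x^{u+1}$ in $\mathcal{R}$. Applying $V^{-1}$ and $V$, we see that $x$ divides $(V^{-1}x)^{u+1}$ and $(Vx)^{u+1}$. Since $Tx=x$, the radical of the ideal $x\mathcal{R}$ is stable under $\Gamma$. As $x$ is nonzero and integral over $\mathcal{O}$, this ideal contains $Z(j)$ for some nonzero polynomial $Z$ over $\F$.

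Now suppose that $x$ vanishes at an ordinary point. Then $x$ lies in a maximal ideal $\mathfrak{m}$ of $\mathcal{R}$, and $Z(\gamma j)\in\mathfrak{m}$ for all $\gamma\in\Gamma$. Let $E/\F$ be the ordinary elliptic curve with invariant $j\bmod\mathfrak{m}$. Every quotient of $E$ by a cyclic subgroup of order $u^k$ has its invariant among the roots of $Z$, so these quotients lie in a finite set of isomorphism classes independent of $k$. There are more than $u^k$ such subgroups for $k\geq1$. On the other hand, for a fixed curve $E'$ isogenous to $E$, the degree is a positive definite binary quadratic form on $\operatorname{Hom}(E,E')$, and the number of times it represents $u^k$ grows at most linearly in $k$. This is a contradiction for large $k$.
\end{proof}

We say that $x\in K^\times$ has \emph{type} $\rho$ at a supersingular point if $\rho=O(m)$ and there are $L\in K^\times$ and constants $b_t\in\F^\times$ such that
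\begin{equation}\label{type}
[t]x=b_tL\bigl(1+t^{-1}\rho+O(2m)\bigr)\qquad\text{for all }t\in G.
\end{equation}
The second lemma gives a linear relation among the types of any $N+1$ single products. It is important that the relation does not depend on the point.

\begin{lem}\label{relation}
Let $x_0,\dots,x_N\in M$ be nonzero single products. There are $c_0,\dots,c_N\in\F_\ell$, not all zero, with the following property. If $x_0,\dots,x_N$ have types $\rho_0,\dots,\rho_N$ at a supersingular point, then at that point
$$
c_0\rho_0+\cdots+c_N\rho_N=O(2m).
$$
\end{lem}

\begin{proof}
For $\alpha=(\alpha_0,\dots,\alpha_N)\in\Z[G]^{N+1}$, with $\alpha_i=\sum_t\alpha_i(t)[t]$, put
$$
x^\alpha=\prod_{i=0}^N\prod_{t\in G}([t]x_i)^{\alpha_i(t)}.
$$
Send $\alpha$ to the part of the divisor of $x^\alpha$ supported at the cusps. As the cusps form $N$ free orbits, this is a $\Z[G]$-linear map $\Z[G]^{N+1}\to\Z[G]^N$. Let $\Lambda$ be its kernel and $I$ its image. Since $I$ is torsion-free, the sequence
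$$
0\longrightarrow\Lambda/\ell\Lambda\longrightarrow\F_\ell[G]^{N+1}\longrightarrow I/\ell I\longrightarrow0
$$
is exact. The order of $G$ divides $\ell-1$, so $I\otimes\Z_\ell\subset\Z_\ell[G]^N$ is a direct sum of eigenspaces for $G$, each free of rank at most $N$. Distinct characters of $G$ remain distinct modulo $\ell$. Hence every eigenspace of $I/\ell I$ has dimension at most $N$.

The element $\omega=\sum_{t\in G}t[t]$ of $\F_\ell[G]$ satisfies $[s]\omega=s^{-1}\omega$. Thus the vectors $(c_0\omega,\dots,c_N\omega)$ form an eigenspace of dimension $N+1$, and a nonzero one is the reduction of some $\alpha\in\Lambda$. As $h\geq2$, we may choose $s\neq1$ in $G$ and replace $\alpha$ by $([s]-1)\alpha$. This multiplies all the $c_i$ by $s^{-1}-1\neq0$. So we may assume that
\begin{equation}\label{alpha}
\alpha_i(t)\equiv c_it\pmod\ell\qquad\text{and}\qquad\sum_{t\in G}\alpha_i(t)=0 .
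\end{equation}

The function $x^\alpha$ has no zero or pole at the cusps, because $\alpha\in\Lambda$. It has none at the ordinary points by Lemma \ref{nozero}, and none at the supersingular points by \eqref{fixed} and \eqref{alpha}. It is therefore constant. But \eqref{type} and \eqref{alpha} show that $x^\alpha$ is a nonzero constant times
$$
1+\sum_{i=0}^N\rho_i\sum_{t\in G}\alpha_i(t)t^{-1}+O(2m)=1+h\sum_{i=0}^Nc_i\rho_i+O(2m).
$$
The last expression has the value $1$ at the point in question, so it is identically $1$. Since $h\neq0$ in $\F$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{over} and \ref{color}}

To apply Lemma \ref{relation} we need $N$ single products of known type. These come from Jacobi's identity
$$
\eta(\tau)^3=\frac12\sum_{n\in\Z}(-1)^n(2n+1)q^{(2n+1)^2/8}.
$$
Splitting the sum according to $n$ modulo $\ell$ and using the triple product identity, as in \cite{asd}, gives
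\begin{equation}\label{jacobi}
J_1^3\equiv\sum_{a=0}^{h-1}(-1)^a(2a+1)q^{a(a+1)/2}J_{\ell(h-a),\ell^2}\pmod\ell .
\end{equation}
The $h$ summands are supported on different residue classes modulo $\ell$.

For $1\leq\delta\leq N$ let $F_\delta=\eta(\delta\tau)^3$. If $q^\alpha$ has a nonzero coefficient in $F_\delta$, then $8\alpha/\delta$ reduces to an element of $G$. The operator $h^{-1}\sum_{i=0}^{h-1}(8\Theta/\delta)^i$ therefore picks out the terms with $8\alpha/\delta\equiv1$, which correspond to $a=0$ in \eqref{jacobi}. Thus
\begin{equation}\label{ref}
x_\delta:=\frac{J_{\delta\ell h,\delta\ell^2}}{J_\delta^3}=\frac1h\sum_{i=0}^{h-1}\Bigl(\frac8\delta\Bigr)^i\frac{\Theta^iF_\delta}{F_\delta}
\end{equation}
is a single product in $M$. Apply Lemma \ref{iterate} to $F_\delta$ with $g=1$, so that $\lambda=3/2$, $\beta=3(\delta-1)/2$ and $\mu=h-1\geq1$. The $i$th term of \eqref{ref} has valuation $-im$, and $[t]$ multiplies it by $t^i$. On factoring out the last term, we find that at every supersingular point $x_\delta$ has type
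\begin{equation}\label{reftype}
\rho_\delta=\frac{3\delta}{2}\Bigl(-\frac1P+\frac{(\delta-1)X}{P^2}\Bigr).
\end{equation}

The remaining function will be the component under study. For $F$ as in \eqref{logder} and $r\in\F_\ell^\times$, let $F^{(r)}$ be the sum of the terms of $F$ whose exponents are congruent to $r$. Then
\begin{equation}\label{component}
\frac{F^{(r)}}{F}=-\sum_{i=1}^{\ell-1}r^{-i}\,\frac{\Theta^iF}{F}\in M.
\end{equation}
Suppose that $F=q^\nu\sum_{n\geq0}a(n)q^n$ and $r=d+\nu$. If $\sum_n a(\ell n+d)q^n$ is a single product, then so is \eqref{component}. For the two functions of weight $-1/2$ this leads to the following criterion.

\begin{prop}\label{criterion}
Let $f=1/\eta(\tau)$ if $N=1$ and $f=\eta(2\tau)/\eta(\tau)^2$ if $N=2$. Suppose that $f^{(r)}/f$ is a single product for some $r\in\F_\ell^\times$. Then there are $c\in\F$ and $U\in S_4$ such that
$$
\Theta^{m+1}f=(cXP+U)f .
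$$
\end{prop}

\begin{proof}
Put $x_0=f^{(r)}/f$ and $D_i=\Theta^if/f$, and fix a supersingular point. We first apply Lemma \ref{iterate} with $F=f$ and the form $1\in S_0$. Here $\lambda=-1/2$ and $\mu=m$. We obtain $v(D_i)=-im$ for $i\leq m$, and
\begin{equation}\label{first}
\frac{D_{m-1}}{D_m}=-\frac{12}{P}-\frac{24\beta X}{P^2}+O(2m).
\end{equation}
We also find that $D_{m+1}$ is the image of a form $g\in S_{2m+2}$.

We now apply the lemma to $gf$, for which $\lambda=5/2$ and $w=m+1$. Part (ii) gives
$$
D_{m+1+i}=12^{-i}(5/2)^{\overline{i}}P^ig+O(h-im-m-1).
$$
Since $v(D_m)=-m^2$, it follows that
$$
v(D_{m+1+i}/D_m)\geq m(m-i-1)-1 .
$$
This is at least $2m$ for $i\leq m-4$. For $i=m-3$, where $m+1+i=\ell-1$, we get
\begin{equation}\label{second}
\frac{D_{\ell-1}}{D_m}=\frac{\gamma g}{P^3}+O(2m),\qquad
\gamma=\frac{12^3(5/2)^{\overline{m-3}}}{(-1/2)^{\overline{m}}}.
\end{equation}
The factors of the rising factorial in the numerator are $\frac52,\frac72,\dots,\frac{\ell-2}{2}$ (there are none if $\ell=5$), so $\gamma\neq0$.

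Thus $D_i/D_m=O(2m)$ for $1\leq i\leq\ell-1$, except possibly when $i$ is $m-1$, $m$ or $\ell-1$. Let $\varepsilon=r^h=\pm1$. For $t\in G$ we have $(t/r)^{\ell-1-m}=\varepsilon r/t$, and \eqref{component} gives
$$
[t]x_0=-\Bigl(\frac tr\Bigr)^mD_m\Bigl(1+\frac rt\cdot\frac{D_{m-1}+\varepsilon D_{\ell-1}}{D_m}+O(2m)\Bigr).
$$
By \eqref{first} and \eqref{second}, $x_0$ is nonzero and has type
$$
\rho_0=r\Bigl(-\frac{12}{P}-\frac{24\beta X}{P^2}+\frac{\varepsilon\gamma g}{P^3}\Bigr)
$$
at every supersingular point.

Lemma \ref{relation} and \eqref{reftype} now give a relation
$$
c_0\rho_0+\cdots+c_N\rho_N=\frac{a_1}{P}+\frac{a_2X}{P^2}+\frac{a_3g}{P^3}=O(2m),
$$
valid at all supersingular points with the same constants $a_1$, $a_2$ and $a_3=c_0r\varepsilon\gamma$. We have $v(1/P)=m$, while $X/P^2$ and $g/P^3$ are $O(2m-1)$. Hence $a_1=0$. Multiplying by $P^3$, we see that the form $a_2XB+a_3g\in S_{2m+2}$ has valuation at least $-m$. By \eqref{val} it is divisible by every irreducible factor of $A$. As $A$ is squarefree,
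\begin{equation}\label{divis}
a_2XB+a_3g\in A\,S_4 .
\end{equation}

It remains to show that $c_0\neq0$. Suppose that $c_0=0$. If $N=1$, then $a_1=0$ forces $c_1=0$, which is excluded. If $N=2$, then $a_1=0$ and $(c_1,c_2)\neq(0,0)$ force $c_2\neq0$, so that $a_2\neq0$. Now \eqref{divis} gives $A\mid XB$, and so $A\mid X$. This is impossible because $A$ has weight at least $4$. Therefore $a_3\neq0$, and the proposition is the image of \eqref{divis} in $M$.
\end{proof}

The first two theorems now come down to comparing coefficients.

\begin{proof}[Proof of Theorem \ref{main}]
For $\ell=5$, $7$ and $11$, every $\Phi_\ell(d)$ is congruent to a single product by \cite[Theorems 1--3]{asd}. Conversely, suppose that $\Phi_\ell(d)$ is congruent to a single product and that $r=d-1/24$ is nonzero in $\F_\ell$. Proposition \ref{criterion} with $N=1$ shows that $\Theta^{m+1}f$ is a constant multiple of $Qf$. We have
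$$
\begin{aligned}
\Theta^{m+1}f&=(-1/24)^{m+1}q^{-1/24}\bigl(1+(-23)^{m+1}q+\cdots\bigr),\\
Qf&=q^{-1/24}(1+241q+\cdots).
\end{aligned}
$$
Since $m+1=h+2$, Euler's criterion gives
\begin{equation}\label{abcong}
529\Bigl(\frac{-23}{\ell}\Bigr)\equiv241\pmod\ell .
\end{equation}
This fails for $\ell=23$. Otherwise $\ell$ divides $288=2^5\cdot3^2$ or $770=2\cdot5\cdot7\cdot11$. Hence $\ell=5$, $7$ or $11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{over}]
Suppose that $\overline{\Phi}_\ell(d)$ is congruent to a single product, and apply Proposition \ref{criterion} with $N=2$ and $r=d$. Here
$$
f=1+2q+4q^2+8q^3+14q^4+\cdots,\qquad 1/f=1-2q+2q^4-\cdots .
$$
With $\chi$ the Legendre symbol modulo $\ell$, we have $n^{m+1}=\chi(n)n^2$, and so
\begin{equation}\label{overexp}
\begin{aligned}
\frac{\Theta^{m+1}f}{2f}={}&q+\bigl(8\chi(2)-2\bigr)q^2+\bigl(36\chi(3)-16\chi(2)\bigr)q^3\\
&+\bigl(112-72\chi(3)\bigr)q^4+\cdots .
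\end{aligned}
\end{equation}
By the proposition this series is a linear combination of $XP$, $X^2$ and $Y$. It has no constant term, so by \eqref{thetaX} it equals $(1-b)\Theta X/24+bY$ for some $b\in\F$. Since $\Theta X/24=q+2q^2+12q^3+4q^4+\cdots$, the coefficients of $q^2$, $q^3$ and $q^4$ give
$$
\begin{aligned}
2+6b&=8\chi(2)-2,\\
12+16b&=36\chi(3)-16\chi(2),\\
4+60b&=112-72\chi(3).
\end{aligned}
$$
Eliminating $b$, we find that $\ell$ divides both
$$
1+28\chi(2)-27\chi(3)\qquad\text{and}\qquad37-20\chi(2)-18\chi(3).
$$
For $(\chi(2),\chi(3))=(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$ these pairs of integers are $(2,-1)$, $(56,35)$, $(-54,39)$, $(0,75)$, respectively. Hence $\ell=5$ or $7$.

We next prove \eqref{over5}. Modulo $5$ we have $J_2/J_1^2\equiv J_1^3J_2/J_5$. By \eqref{jacobi} and Ramanujan's $5$-dissection of Euler's product \cite[Chapter 8]{power},
$$
\frac{J_2}{J_1^2}\equiv\frac{J_{50}}{J_5}\bigl(J_{10,25}-3qJ_{5,25}\bigr)\Bigl(\frac{J_{20,50}}{J_{10,50}}-q^2-q^4\frac{J_{10,50}}{J_{20,50}}\Bigr)\pmod5 .
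$$
When this is multiplied out, each nonzero residue class modulo $5$ receives exactly one term. Replacing $q^5$ by $q$ in these terms gives \eqref{over5}.

For \eqref{over7} we use the quintuple product identity in the form
$$
W_a=\sum_{n\in\Z}q^{7n(3n+1)/2}\bigl(q^{-3an}-q^{a(3n+1)}\bigr),
$$
together with its classical consequence \cite[Chapter 10]{power}
$$
\frac{J_1^5}{J_2^2}=\sum_{\substack{y\in\Z\\ y\equiv1\ (\mathrm{mod}\ 6)}}y\,q^{(y^2-1)/24}.
$$
The values of $y$ prime to $7$ are $42n+7\mp6a$ with $n\in\Z$ and $1\leq a\leq3$, and these are congruent to $\pm a$ modulo $7$. Hence
$$
\frac{J_1^5}{J_2^2}\equiv W_1(q^7)+2qW_2(q^7)+3q^5W_3(q^7)\pmod7 .
$$
Modulo $7$ we have $J_2/J_1^2\equiv(J_1^5/J_2^2)J_2^3/J_7$. Applying \eqref{jacobi} with $q^2$ in place of $q$, we get
$$
\begin{aligned}
\frac{J_2}{J_1^2}\equiv{}&\frac1{J_7}\bigl(W_1(q^7)+2qW_2(q^7)+3q^5W_3(q^7)\bigr)\\
&\times\bigl(J_{42,98}-3q^2J_{28,98}+5q^6J_{14,98}\bigr)\pmod7 .
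\end{aligned}
$$
Every nonzero residue modulo $7$ is in exactly one way the sum of an element of $\{0,1,5\}$ and an element of $\{0,2,6\}$. The six corresponding terms give \eqref{over7}.
\end{proof}

For an even number of colors a different term of \eqref{component} dominates, and only a constant term has to be computed.

\begin{proof}[Proof of Theorem \ref{color}]
Take $N=1$, $k=2s$, $F=\eta(\tau)^{-k}$ and $r=d-k/24\in\F_\ell^\times$, and put $D_i=\Theta^iF/F$. Suppose that $x_0=F^{(r)}/F$ is a single product.

Lemma \ref{iterate}, applied to the form $1$ with $\lambda=-s$ and $\mu=s$, shows that $v(D_i)=-im$ for $i\leq s$ at every supersingular point. It also shows that $D_{s+1}$ is the image of a form $g\in S_{k+2}$. The constant term of $g$ is $(-k/24)^{s+1}\neq0$. By \eqref{ram}, that of $\partial g$ is $-(k+2)$ times this, and is also nonzero. Thus $g\,\partial g$ is a nonzero form of weight $2k+6<\ell-1$. As $A$ is squarefree of weight $\ell-1$, it has an irreducible factor $H$ which divides neither $g$ nor $\partial g$. We work at a supersingular point belonging to $H$.

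Apply Lemma \ref{iterate} to $gF$, with $\lambda=s+2$ and $\mu=\ell-s-2$. It gives $v(D_{s+1+i})=-im-s-1$ for $0\leq i\leq\mu$. Since $s+1+\mu=\ell-1$ and $\mu-s\geq2$, we conclude that $D_i/D_{\ell-1}=O(2m)$ for all $1\leq i\leq\ell-3$. By \eqref{component} and part (iii) of the lemma, $x_0$ is nonzero and has type
$$
\rho_0=r\Bigl(-\frac{12}{P}+\frac{12\,\partial g}{(s+2)gP^2}\Bigr).
$$
The product $x_1$ of \eqref{ref} has type $\rho_1=-3/(2P)$. By \eqref{val} and the choice of $H$, the functions $1/P$ and $\partial g/(gP^2)$ have valuations exactly $m$ and $2m-1$. So no nontrivial linear combination of $\rho_0$ and $\rho_1$ is $O(2m)$. This contradicts Lemma \ref{relation}.
\end{proof}

\section{Proof of Corollary \ref{stat}}

\begin{proof}
Suppose that $\sum_na_{\ell n+d}(\zeta)q^n$ has the form \eqref{single} over the complex numbers. Then $c$ is zero or is the leading coefficient of the series, so $c\in\Z[\zeta]$. The ring homomorphism $\Z[\zeta]\to\F_\ell$ with $\zeta\mapsto1$ sends $a_n(\zeta)$ to $a_n(1)$ modulo $\ell$. Applying it to each coefficient shows that $\Phi_\ell(d)$, or $\overline{\Phi}_\ell(d)$ in the second case, is congruent modulo $\ell$ to a single product. This contradicts Theorem \ref{main} in the first case and Theorem \ref{over} in the second.
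\end{proof}

\end{document}
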